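\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\qed{\hfill$\Box$\medskip}
\newcommand{\Xp}{\boldsymbol{X}}
\newcommand{\Up}{\boldsymbol{U}}
\newcommand{\Cp}{\boldsymbol{C}}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\RL}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dmin}{D_{\rm min}}
\newcommand{\Dav}{D_{\rm av}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}
\newcommand{\head}[1]{\par\medskip{\em #1}:}

\title{The Exact Index Entropy of a Mismatched Random Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract --- }
We determine the rate of the lossy compression scheme that finds the
first $D$-close word in a mismatched memoryless random codebook and
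entropy-codes its index. For every stationary ergodic source, this rate
is the mutual information rate across an explicit memoryless channel.
This proves a conjecture of Kontoyiannis and Zamir. The limit holds on
the average, for almost every codebook sequence, and along almost every
source realization. It is attained by a single entropy-coder that knows
neither the source, nor the codebook distribution, nor the distortion
measure. We treat every distortion level at which the rate without
entropy-coding is finite, with no further moment assumptions. For
memoryless sources and bounded distortion we also prove a central limit
theorem, and we find that the redundancy depends on the arithmetic of
the distortion measure. It is $\frac12\log n+O(1)$ or $\log n+O(1)$ when
the distortion is integer-valued. In general it is $o(\sqrt n)$, and this
cannot be improved, even for a fair coin.

\section{Introduction}

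\subsection{Mismatched Codebooks and Entropy-Coding}

A quantizer designed for the wrong source uses its codewords very
unevenly, and entropy-coding its output recovers part of the loss. Random
coding gives a simple model of this effect. A codebook $\Cp_n$ consists
of words of length $n$ whose letters are drawn independently from a
distribution $Q$. A source string $X_1^n$ is represented by the position
$N_n$ of the first word within distortion $D$ of it. Describing $N_n$
directly costs $R(P,Q,D)$ per symbol, a rate that depends on the source
only through its marginal $P$ \cite{YK,DK,harrison}. An entropy-coder
adapted to the codebook needs only $H(N_n|\Cp_n)/n$.

Zamir \cite{zamir} found the limit of this {\em index entropy} for
discrete memoryless sources. It is the lower mutual information
$I_m(P\|Q^*_{P,Q,D},D)$, where $Q^*_{P,Q,D}$ is the ``favorite type'' of
\cite{ZR}. The main theorem of Kontoyiannis and Zamir \cite{KZ} says
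that, for a truncated version $N_n'$ of the index, the same quantity is
an upper bound for stationary ergodic sources on general alphabets. They
also outlined $k$-letter improvements of this bound, and conjectured that
\begin{equation}\label{conj}
\lim_{n\to\infty}\frac1n H(N_n'|\Cp_n)
=\lim_{k\to\infty}\frac1k I_m(P_k\|Q^*_{P_k,Q^k,kD},kD).
\end{equation}
We know of no earlier proof of (\ref{conj}).

Two later lines of work are closely related. Looking for the first match
is a form of rejection sampling, and the theory of channel simulation
gives sharp one-shot bounds on the conditional entropy of such indices
\cite{LEG,HALF,li,FHAL}. Those bounds are averages, expressed through
information measures of the simulated channel. Here that channel is $Q^n$
conditioned on a distortion ball, and its asymptotics are what has to be
found. Secondly, Fan \cite{fan} showed under regularity conditions that
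the best codes at fixed distortion for a memoryless source have
redundancy $\frac12\log n+O(1)$ or $\log n+O(1)$, and that a {\em matched}
random codebook achieves this.

\subsection{Discussion of Main Results}

Let $\Up$ be the process obtained by passing the source $\Xp$ through the
memoryless channel that achieves $R(P,Q,D)$. Theorem~1 shows that both
sides of (\ref{conj}) equal the mutual information rate $I(\Xp;\Up)$. It
goes beyond the conjecture in two ways. The convergence holds with
probability one, and the hypotheses of \cite{KZ} are reduced to
$R(P,Q,D)<\infty$. At one boundary point the formula needs a correction,
which we identify. Theorem~2 shows that the same rate is achieved
universally. As a consequence, an entropy-coded Gaussian codebook is
within half a bit of the rate-distortion function of any stationary
ergodic source whose power is at most twice the codebook variance.

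The main difficulty is the converse. The empirical distributions of the
matching codeword, of whatever order, lead only to upper bounds on the
rate. Theorem~3 gives more information: the matching codeword behaves like
$U_1^n$ under {\em every} function that is Lipschitz in the Hamming
metric. We apply this to a regularized $n$-letter information density.

For memoryless sources we then examine the next terms. Theorem~4 gives a
central limit theorem for the description length. It also shows that the
logarithmic redundancy of the matched case persists under mismatch when
the distortion is integer-valued. One might expect this for all finite
alphabets, but Theorem~5 shows that it is false.

Section~2 contains the definitions and Theorems~1 and~2, and Section~3
treats Gaussian codebooks. Theorem~3 is proved in Section~4 and is used in
Section~5 to prove Theorems~1 and~2. Section~6 concerns memoryless
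sources; its longer calculations are in the Appendix.

\section{The Performance of Entropy-Coded Codebooks}

\subsection{Notation and Definitions}

Logarithms are natural. The source $\Xp=\{X_j\}$ is stationary and
ergodic with values in a Polish space $A$. The law of $X_1^n$ is $P_n$,
and $P=P_1$. We fix a probability measure $Q$ on a Polish space $\Ahat$, a
measurable $\rho:A\times\Ahat\to[0,\infty)$, and $D\in[0,\infty)$. Put
\[
\rho_Q(x)=\essinf_{Y\sim Q}\rho(x,Y),\qquad
\Dmin=E_P[\rho_Q(X)],\qquad \Dav=E_{P\times Q}[\rho(X,Y)]\le\infty .
\]
With $H(\cdot\|\cdot)$ denoting relative entropy, let
\begin{equation}\label{Rdef}
R=R(P,Q,D)=\inf_W H(W\|P\times Q),
\end{equation}
where $W$ has first marginal $P$ and $E_W[\rho]\le D$. {\em Our standing
assumption is that $R<\infty$.} The lower mutual information
$I_m(P\|\widetilde Q,D)$ is the infimum of $I(X;Y)$ subject to $X\sim P$,
$Y\sim\widetilde Q$ and $E\rho(X,Y)\le D$. The measure $Q^*_{P,Q,D}$ is the
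minimizer of $I_m(P\|\widetilde Q,D)+H(\widetilde Q\|Q)$. In (\ref{conj})
these definitions are applied to $k$-blocks, with the distortion summed
over the block.

Let $\tilde\rho=(\rho-\rho_Q)^+$ and $\tilde D=D-\Dmin$. Write
$e_t=e^{t\tilde\rho}$ for $-\infty<t\le0$, and
$e_{-\infty}=\IND\{\tilde\rho=0\}$. Define
\[
\zeta_t(x)=E_Q[e_t(x,Y)],\qquad \Lambda(t)=E_P[\log\zeta_t(X)],\qquad
W_t(dy|x)=\frac{e_t(x,y)}{\zeta_t(x)}\,Q(dy).
\]

\subsection{Random Codebooks}

The codebook $\Cp_n=\{Y(i);\,i\ge1\}$ consists of independent words with
law $Q^n$. The sequence of codebooks is independent of $\Xp$, and the
dependence between different $n$ is arbitrary. For $x\in A^n$ let
\[
B(x)=\Big\{y\in\Ahat^n:\sum_{j=1}^n\rho(x_j,y_j)\le nD\Big\},
\qquad q_n(x)=Q^n(B(x)).
\]
As in \cite{KZ}, fix $b>R$, put $m_n=\lfloor e^{nb}\rfloor$, and define
\[
N_n=\inf\{i:Y(i)\in B(X_1^n)\},\qquad N_n'=\min\{N_n,m_n+1\}.
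\]
We call $n$ a {\em matching time} if the event
${\cal M}_n=\{q_n(X_1^n)>0\}$ occurs. Given the source, at a matching time
$N_n$ is geometric with parameter $q_n(X_1^n)$, and the matching codeword
$Z_1^n=Y(N_n)$ has law
\[
V_n(\cdot|X_1^n)=Q^n(\,\cdot\,|B(X_1^n)).
\]
At other times $N_n=\infty$ with probability one, and we set $Z_1^n=Y(1)$.

We use two known results. The first extends theorems of \cite{YK,DK}.

\head{Theorem~A. Generalized AEP \cite{harrison}}
Suppose $R<\infty$.
\begin{itemize}
\item[(i)] We have $D\ge\Dmin$, and $\Lambda$ is finite on $(-\infty,0]$.
The infimum in (\ref{Rdef}) is achieved by $W^*=P(dx)W_\lambda(dy|x)$.
Here $\lambda=0$ if $D\ge\Dav$, $\lambda=-\infty$ if $D=\Dmin<\Dav$, and
otherwise $\lambda$ is the unique negative number for which
$E_{W^*}[\rho]=D$. If $\lambda$ is finite then
$R=\lambda\tilde D-\Lambda(\lambda)$. If $\lambda=-\infty$ then
$R=-\Lambda(-\infty)=-\lim_{t\to-\infty}\Lambda(t)$.
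\item[(ii)] With probability one there are infinitely many matching
times, and $-\frac1n\log q_n(X_1^n)\to R$ along them. With probability one
all large $n$ are matching times, unless $D=\Dmin$ and $\rho_Q(X_1)$ is
not almost surely constant.
\end{itemize}

We refer to this last situation as the {\em exceptional case}. By strict
convexity, $W^*$ is the only minimizer in (\ref{Rdef}).

Let $\Up$ be the output of the memoryless channel $W_\lambda$ with input
$\Xp$. The pair $(\Xp,\Up)$ is stationary and ergodic, being a factor of
the product of $\Xp$ and an i.i.d.\ process. Write $Q_n^*$ for the law of
$U_1^n$, and $f_n=dQ_n^*/dQ^n$.

\head{Theorem~B. Ergodic Theorem for Densities \cite{barron}}
If a stationary ergodic process $\Up$ with values in $\Ahat$ has marginals
$Q_n^*=f_n\,dQ^n$ with $H(Q_n^*\|Q^n)=O(n)$, then with probability one
\[
\frac1n\log f_n(U_1^n)\to\Hbar:=\lim_k\frac1kH(Q_k^*\|Q^k)
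=\sup_k\frac1kH(Q_k^*\|Q^k).
\]

\subsection{Entropy-Coding the Index}

First we identify the right side of (\ref{conj}). Passing to $k$-blocks
multiplies $D$, $\Dmin$, $\Dav$ and $\Lambda$ by $k$, and leaves $\lambda$
unchanged. So the law of $(X_1^k,U_1^k)$ is the unique minimizer for
$R(P_k,Q^k,kD)=kR$. For any joint law $W$ with marginals $P_k$ and
$\widetilde Q$, the chain rule writes $H(W\|P_k\times Q^k)$ as its mutual
information plus $H(\widetilde Q\|Q^k)$. Hence $Q^*_{P_k,Q^k,kD}=Q_k^*$ and
\[
I_m(P_k\|Q_k^*,kD)=I(X_1^k;U_1^k)=kR-H(Q_k^*\|Q^k).
\]
The right side of (\ref{conj}) is therefore
\begin{equation}\label{Idef}
I:=I(\Xp;\Up)=\lim_k\frac1kI(X_1^k;U_1^k)=R-\Hbar .
\end{equation}

Let $p_n(i|\Cp_n)=\Pr\{N_n'=i\,|\,\Cp_n\}$. The ideal description length
of the index is
\[
L_n=-\log p_n(N_n'|\Cp_n),\qquad\mbox{so that}\qquad E[L_n]=H(N_n'|\Cp_n).
\]

\head{Theorem~1. Exact Entropy-Coding Performance}
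Let $\Xp$ be stationary and ergodic, and let $R(P,Q,D)<b<\infty$. Outside
the exceptional case:
\begin{itemize}
\item[(i)] $L_n/n\to I$ with probability one and in $L^1$.
\item[(ii)] $\frac1nH(N_n'|\Cp_n=c_n)\to I$ for almost every sequence of
codebooks $\{c_n\}$.
\item[(iii)] $\frac1nH(N_n'|\Cp_n)\to I$; that is, (\ref{conj}) holds.
\end{itemize}
In the exceptional case, replace $I$ by $I\,\IND_{{\cal M}_n}$ in (i), and
by $I\Pr({\cal M}_n)$ in (ii) and (iii). The difference between the two
sides then tends to zero.

\medskip

A {\em code} for the index is a collection of weights $\pi(i|\Cp_n)\ge0$,
$1\le i\le m_n+1$, with sum at most one. Its lengths $-\log\pi(i|\Cp_n)$
are realized to within one bit by a prefix code.

\head{Theorem~2. Universal Entropy-Coding}
There are codes $\pi_n$, depending only on $\Ahat$, $b$ and the words of
the codebook, with the following property. For every $\Xp$, $Q$, $\rho$
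and $D$ as in Theorem~1, the lengths $\ell_n=-\log\pi_n(N_n'|\Cp_n)$
satisfy
\[
\ell_n/n-I\,\IND_{{\cal M}_n}\to0
\quad\mbox{with probability one and in $L^1$.}
\]

{\em Remarks.} (1) The setting of \cite{KZ} is $\Dmin<D<\Dav<\infty$,
which is never exceptional. When $N_n>m_n$, the scheme of \cite{KZ} falls
back on a scalar quantizer with distortion at most $D$. If the output of
that quantizer has finite entropy, its description lengths per symbol are
uniformly integrable. Since $\Pr\{N_n>m_n\}\to0$, the mean rate of the
whole scheme also tends to $I$. The moment of order $p>1$ assumed in
\cite{KZ} is not needed.

(2) The correction in the exceptional case is real. There ${\cal M}_n$ is,
up to a null set, the event $\{\sum_j\rho_Q(X_j)\le n\Dmin\}$. If $\Xp$ is
memoryless and $\rho_Q(X_1)$ has finite variance, then
$\Pr({\cal M}_n)\to\frac12$, and the limit in (iii) is $I/2$.

\section{The Entropy-Coding Gain}

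Outside the exceptional case, (\ref{Idef}) shows that the gain over direct
description of the index is exactly $\Hbar$. Since
$H(Q_k^*\|Q^k)=kH(Q_1^*\|Q)+H(Q_k^*\|(Q_1^*)^k)$, the single-letter bound
of \cite{KZ} is tight if and only if $\Up$ is i.i.d.

For a real-valued source, let $J(s)$ be the mutual information rate
between $\Xp$ and $\Xp$ plus independent white Gaussian noise of variance
$s$. Let $R_{\Xp}(D)$ be the rate-distortion function of the process under
squared error. The half-bit bound of universal quantization \cite{ziv,ZF}
states that $J(D)\le R_{\Xp}(D)+\frac12\log2$.

\head{Corollary~1. Gaussian Codebooks}
Let $\Xp$ be real-valued, stationary and ergodic, with
$E[X_1^2]=\sigma^2<\infty$. Let $\rho$ be squared error, $Q=N(0,\tau^2)$
and $0<D<\sigma^2+\tau^2$. Define $v\in(0,\tau^2)$ by
$v+\sigma^2v^2/\tau^4=D$, and put $s=v/(1-v/\tau^2)^2$. Then $I=J(s)$. If
$\tau^2\ge\sigma^2/2$, then
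\[
J(D)-\tfrac12\log(s/D)\;\le\;I\;\le\;J(D)\;\le\;R_{\Xp}(D)+\tfrac12\log2 .
\]
In particular $I\to J(D)$ as $\tau\to\infty$, as predicted heuristically in
\cite[Section~6]{KZ}.

\medskip

{\em Proof.} Completing the square gives $W_\lambda(\cdot|x)=N(ax,v)$,
with $1/v=2|\lambda|+1/\tau^2$ and $a=1-v/\tau^2$. The condition
$E_{W^*}[\rho]=D$ is the stated equation for $v$. Dividing the output by
$a$ gives $I=J(s)$. If $\tau^2\ge\sigma^2/2$, then
$s\ge v(1+2v/\tau^2)\ge D$. Adding independent noise decreases mutual
information and increases the differential entropy of the output, which
gives the two bounds on $J(s)$. Finally, $s\to D$ as $\tau\to\infty$. \qed

\section{A Conditional Limit Theorem for Lipschitz Functions}

Call measurable functions $F_n:A^n\times\Ahat^n\to\RL$ {\em uniformly
Lipschitz} if changing one coordinate of $y$ changes $F_n(x,y)$ by at most
a constant independent of $n$, $x$ and $y$. The almost sure convergence of
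the type of the matching codeword \cite{ZR,KZ} corresponds to
$F_n=\sum_j\IND_E(y_j)$ in the next result.

\head{Theorem~3. The Matching Codeword Imitates the Channel Output}
If $\{F_n\}$ is uniformly Lipschitz, then with probability one, along the
matching times,
\[
\frac1n\big[F_n(X_1^n,Z_1^n)-F_n(X_1^n,U_1^n)\big]\to0 .
\]

{\em Proof.} Take the Lipschitz constant to be 1, and fix $\epsilon>0$.
Let $\delta_t(x)$ be the total variation distance between $W_t(\cdot|x)$
and $W_\lambda(\cdot|x)$. There is a finite $t\le0$ with
\[
R-t\tilde D+\Lambda(t)\le\epsilon^2
\qquad\mbox{and}\qquad E_P[\delta_t(X)]<\epsilon .
\]
Indeed, if $\lambda$ is finite we take $t=\lambda$. Otherwise we let
$t\to-\infty$ and use Theorem~A(i) and dominated convergence, noting that
$\zeta_{-\infty}>0$ $P$-almost surely.

For $Q^n$-almost every $y\in B(x)$ we have
$\sum_j\tilde\rho(x_j,y_j)\le nD-\sum_j\rho_Q(x_j)$. Therefore
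\[
V_n(dy|x)\le\frac1{q_n(x)}
\exp\Big\{-t\Big(nD-\sum_j\rho_Q(x_j)\Big)+\sum_j\log\zeta_t(x_j)\Big\}
W_t^n(dy|x).
\]
By the ergodic theorem and Theorem~A(ii), for almost every source
realization the factor in front of $W_t^n$ is at most
$e^{n\epsilon^2+o(n)}$ along the matching times.

Let $a_{n,t}(x)$ be the mean of $F_n(x,\cdot)$ under the product measure
$W_t^n(\cdot|x)$. By the bounded differences inequality \cite{mcdiarmid},
this measure gives probability at most $2e^{-2n\epsilon^2}$ to
$\{|F_n-a_{n,t}|>n\epsilon\}$. So $V_n$ gives that set probability at most
$2e^{-n\epsilon^2+o(n)}$. The Borel--Cantelli lemma, applied conditionally
on the source, shows that $|F_n(X_1^n,Z_1^n)-a_{n,t}|\le n\epsilon$ at all
large matching times. In the same way,
$|F_n(X_1^n,U_1^n)-a_{n,\lambda}|\le n\epsilon$ eventually. Coupling the
two product measures letter by letter gives
$|a_{n,t}-a_{n,\lambda}|\le\sum_j\delta_t(X_j)$, which is eventually at
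most $n\epsilon$. Since $\epsilon$ was arbitrary, the result follows. \qed

\section{Proofs of the Coding Theorems}

\subsection{A Lemma}

We repeatedly use the following consequence of Markov's inequality and the
Borel--Cantelli lemma. If $G_n\ge0$ and $E[G_n]\le1$, then
\begin{equation}\label{markov}
E[(\log G_n)^+]\le1,\qquad\mbox{and}\qquad
\log G_n\le2\log n\ \mbox{ eventually, with probability one.}
\end{equation}
Part (a) of the next lemma is Barron's competitive optimality argument
\cite{barronthesis}. Part (b) is a version of the pointwise converse
argument of \cite{K00}.

\head{Lemma~1}
\begin{itemize}
\item[(a)] If $\pi(i|\Cp_n)\ge0$ and $E\sum_i\pi(i|\Cp_n)\le1$, then
$E[e^{L_n}\pi(N_n'|\Cp_n)]\le1$.
\item[(b)] If $h\ge0$ and $\int h(x,y,i)\,P_n(dx)\le1$ for all $y$ and $i$,
then $E[e^{-L_n}h(X_1^n,Y(N_n'),N_n')]\le1$.
\end{itemize}

{\em Proof.} Condition on $\Cp_n$. The expectation in (a) becomes the sum
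of $\pi(i|\Cp_n)$ over those $i$ with $p_n(i|\Cp_n)>0$. The one in (b)
becomes
\[
\sum_ip_n(i|\Cp_n)\int_{\{x:\,N_n'=i\}}h(x,Y(i),i)\,P_n(dx),
\]
which is at most 1. \qed

\subsection{Proof of Theorems 1 and 2}

In Steps~1 and~2, all asymptotic statements hold with probability one,
along the matching times. Since $E[q_n(X_1^n)N_n;\,{\cal M}_n]\le1$,
(\ref{markov}) and Theorem~A give
\begin{equation}\label{Nsmall}
\log N_n\le nR+o(n).
\end{equation}
In particular, $N_n'=N_n\le m_n$ eventually.

\medskip

{\em Step~1. The universal code.}
As in \cite{zamir,KZ}, we describe the rank of the matching word in a
sub-codebook. Here we mix over countably many sub-codebooks.

For each $k$, fix a countable algebra generating the Borel sets of
$\Ahat^k$. Enumerate by $l=1,2,\ldots$ all triples $(k,\varphi,c)$, where
$c$ is rational and $\varphi$ is a rational-valued simple function on that
algebra. Let the first triple be $(1,0,0)$. For the $l$th triple put
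\[
{\cal S}_{n,l}=\Big\{y\in\Ahat^n:
\sum_{j=1}^{n-k+1}\varphi(y_j^{j+k-1})\ge cn\Big\},\qquad
{\rm rk}_l(i)=\#\{i'\le i:Y(i')\in{\cal S}_{n,l}\}.
\]
Define $\pi_n(m_n+1|\Cp_n)=\frac12$, and for $i\le m_n$,
\[
\pi_n(i|\Cp_n)=\frac1{2(1+nb)}
\sum_{l:\,Y(i)\in{\cal S}_{n,l}}\frac{2^{-l}}{{\rm rk}_l(i)} .
\]
This is a code, because $\sum_{i\le m_n}1/i\le1+nb$. The term $l=1$ shows
that $\ell_n\le nb+O(\log n)$ always.

Fix a triple with $c<E[\varphi(U_1^k)]$. The sum defining ${\cal S}_{n,l}$
is uniformly Lipschitz. By Theorem~3 and the ergodic theorem,
$Z_1^n\in{\cal S}_{n,l}$ eventually. Now split that sum into $k$ sums over
disjoint blocks. H\"older's inequality gives
\[
E_{Q^n}\exp\Big\{\frac1k\sum_j\varphi(Y_j^{j+k-1})\Big\}
\le\big(E_{Q^k}e^\varphi\big)^{(n-k+1)/k},
\]
so that
\[
Q^n({\cal S}_{n,l})\le
\exp\Big\{-\frac nk\big(c-\log E_{Q^k}e^\varphi\big)+O(1)\Big\}.
\]
Let $\epsilon>0$. By (\ref{markov}), eventually at most
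$n^2e^{n(R+\epsilon)}Q^n({\cal S}_{n,l})$ of the first
$\lfloor e^{n(R+\epsilon)}\rfloor$ codewords lie in ${\cal S}_{n,l}$. By
(\ref{Nsmall}), this also bounds ${\rm rk}_l(N_n)$. Hence
\[
\limsup\frac{\ell_n}n\le R+\epsilon-\frac1k\big(c-\log E_{Q^k}e^\varphi\big).
\]
Relative entropy is the supremum of its values on finite partitions from a
generating algebra \cite[Chapter~2]{pinsker}. So the supremum of
$E[\varphi(U_1^k)]-\log E_{Q^k}e^\varphi$ over our functions $\varphi$ is
$H(Q_k^*\|Q^k)$. Optimizing over the countably many triples and over
rational $\epsilon$, we obtain
\begin{equation}\label{upper}
\limsup\ell_n/n\le R-\Hbar=I .
\end{equation}

{\em Step~2. The converse.}
The information density of $(X_1^n,U_1^n)$ need not be Lipschitz, so we
regularize the channel. For an integer $M\ge1$, let
\[
e^{(M)}=\max\{e_\lambda,e^{-M}\},\qquad
\zeta^{(M)}(x)=E_Q[e^{(M)}(x,Y)],\qquad w^{(M)}=e^{(M)}/\zeta^{(M)},
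\]
and put
\[
f_n^{(M)}(y)=\int\prod_jw^{(M)}(x_j,y_j)\,P_n(dx),\qquad
F_n(x,y)=\sum_j\log w^{(M)}(x_j,y_j)-\log f_n^{(M)}(y).
\]
Changing one $y_j$ changes the product by a factor of at most $e^M$,
whatever $x$ is. Thus $F_n$ is uniformly Lipschitz, with constant $2M$.
Also $\int e^{F_n(x,y)}P_n(dx)=1$ for every $y$. By Lemma~1(b),
(\ref{markov}) and Theorem~3, eventually
\[
L_n\ge F_n(X_1^n,Z_1^n)-2\log n=F_n(X_1^n,U_1^n)+o(n).
\]

We evaluate the two terms of $F_n(X_1^n,U_1^n)$. Since
$R=E_{W^*}\log(e_\lambda/\zeta_\lambda)$ and $e^{(M)}\ge e_\lambda$, the
ergodic theorem gives
\[
\frac1n\sum_j\log w^{(M)}(X_j,U_j)\to E_{W^*}\log w^{(M)}
\ge R-E_P\log\frac{\zeta^{(M)}}{\zeta_\lambda}.
\]
Since $f_n^{(M)}$ is a probability density with respect to $Q^n$, we have
$E[f_n^{(M)}(U_1^n)/f_n(U_1^n)]\le1$. By (\ref{markov}) and Theorem~B,
$\log f_n^{(M)}(U_1^n)\le n\Hbar+o(n)$. Therefore
\[
\liminf\frac{L_n}n\ge I-E_P\log\frac{\zeta^{(M)}}{\zeta_\lambda}.
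\]
As $M\to\infty$, the last logarithm decreases to zero, and it is dominated
by the integrable function $-\log\zeta_\lambda$. Hence
\begin{equation}\label{lower}
\liminf L_n/n\ge I .
\end{equation}

{\em Step~3. Conclusion.}
By Lemma~1(a) and (\ref{markov}), with probability one
$0\le L_n\le\ell_n+2\log n$ for all large $n$. At non-matching times,
$\ell_n=\log2$. Together with (\ref{upper}) and (\ref{lower}), this shows
that both $L_n/n-I\,\IND_{{\cal M}_n}$ and $\ell_n/n-I\,\IND_{{\cal M}_n}$
tend to zero with probability one. Since $\ell_n/n$ is bounded, Theorem~2
follows.

For every fixed codebook $c_n$ and every $s\ge0$,
\begin{equation}\label{tail}
\Pr\{L_n>\log(m_n+1)+s\,|\,\Cp_n=c_n\}\le e^{-s}.
\end{equation}
So $\{L_n/n\}$ is uniformly integrable, both unconditionally and given any
sequence of codebooks. This gives the $L^1$ convergence in (i), and hence
(iii). By Fubini's theorem, for almost every sequence of codebooks the
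pointwise limit holds for almost every source realization. Averaging over
the source gives (ii). \qed

\section{Finer Asymptotics for Memoryless Sources}

\subsection{Results}

Throughout this section $\Xp$ is i.i.d., $\rho$ is bounded,
$\Dmin<D<\Dav$, and $I=I(X_1;U_1)>0$. Then $R<\infty$ and
$-\infty<\lambda<0$. Define the bounded functions
\[
\psi(x)=\log E_Q[e^{\lambda\rho(x,Y)}],\qquad
f(y)=E_P[e^{\lambda\rho(X,y)-\psi(X)}],\qquad
\iota(x,y)=\lambda\rho(x,y)-\psi(x)-\log f(y).
\]
Thus $\iota$ is the information density of $W^*$. A subscript $*$ refers to
$W^*$ or to its powers. Let $v(x)=\Var_*(\rho\,|\,x)$ and
$\bar v=E_P[v(X)]>0$. Set
\[
r=\begin{cases}1,&\mbox{if $\psi(X_1)$ is a.s.\ constant,}\\
2,&\mbox{otherwise,}\end{cases}
\qquad
\gamma=\frac{E_P[\Cov_*(\iota,\rho\,|\,X)]}{\bar v},\qquad
\sigma_*^2=\Var_*(\iota-\gamma\rho).
\]

\head{Theorem~4. Fluctuations and Redundancy}
\begin{itemize}
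\item[(i)] $E\big|L_n-\sum_{j=1}^n\iota(X_j,Z_j)-\frac r2\log n\big|=O(1)$.
\item[(ii)] $(L_n-nI)/\sqrt n$ converges in distribution to
$N(0,\sigma_*^2)$, and $H(N_n'|\Cp_n)=nI+o(\sqrt n)$.
\item[(iii)] If $\rho$ is integer-valued, then
$H(N_n'|\Cp_n)=nI+\frac r2\log n+O(1)$.
\end{itemize}

By scaling, (iii) covers every finite distortion matrix with rational
entries. For a matched codebook $f=1$ almost everywhere, and the expansion
in (iii) is that of Fan \cite{fan}, which needs no arithmetic condition.
Under mismatch some condition is needed, and the estimate $o(\sqrt n)$ in
(ii) is the best possible.

\head{Theorem~5. Irrational Distortion Measures}
Let $P$ and $Q$ be uniform on $A=\{0,1\}$ and $\Ahat=\{0,1\}^2$, and let
$b=2$. For $\alpha\in(0,1)$ take
\[
\rho(x,(y,y'))=\IND\{x\ne y\}+\alpha y',\qquad
D=\frac1{1+e}+\frac\alpha{1+e^\alpha}.
\]
For every positive sequence $\epsilon_n\to0$ there is an $\alpha$ such that
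$H(N_n'|\Cp_n)-nI$ is greater than $\epsilon_n\sqrt n$ for infinitely many
$n$, and less than $-\epsilon_n\sqrt n$ for infinitely many $n$.

\medskip

We prove Theorem~4(i) below. Parts (ii) and (iii), and Theorem~5, are
proved in Appendices~A, B and~C.

\subsection{Two Lemmas}

The letters $c$ and $C$ denote positive constants independent of $n$, and
$n$ is taken large. If $\xi'$ is an independent copy of a random vector
$\xi$, then
\begin{equation}\label{cos}
|Ee^{\im\theta\cdot\xi}|^2\le
\exp\big\{-E[1-\cos(\theta\cdot(\xi-\xi'))]\big\}.
\end{equation}
Esseen's inequality \cite{esseen} says that a random vector
$\xi\in\RL^d$ lies in any given cube of side $\epsilon$ with probability at
most
$C_d\,\epsilon^d\int_{[-1/\epsilon,1/\epsilon]^d}
|Ee^{\im\theta\cdot\xi}|\,d\theta$.

\head{Lemma~2}
Let $\xi_j\in\RL^d$ be independent and uniformly bounded, and suppose that
all eigenvalues of $\sum_j\Cov(\xi_j)$ are at least $cn$. Then
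$\sum_j\xi_j$ lies in any given unit cube with probability at most
$Cn^{-d/2}$.

\medskip

{\em Proof.} By (\ref{cos}), the characteristic function of the sum has
modulus at most $e^{-c'n|\theta|^2}$ on a fixed neighborhood of zero. Apply
Esseen's inequality with $\epsilon$ a large constant. \qed

For $x\in A^n$ and $y\in\Ahat^n$, write
\[
S=\sum_j\rho(x_j,y_j)-nD,\qquad T=\sum_j\psi(x_j)-\lambda nD,\qquad
\mu(x)=E_*[S|x].
\]
Note that $E[T]=-nR$, that $E[\mu^2]=O(n)$, and that
\begin{equation}\label{iota}
\sum_j\iota(x_j,y_j)=\lambda S-T-\sum_j\log f(y_j).
\end{equation}
Let $\chi(s)=e^{-\lambda s}\IND\{s\le0\}$, and define $\Delta(x)$ by
$E_*[\chi(S)|x]=e^{-\Delta(x)}/\sqrt n$. A change of measure gives
\begin{equation}\label{tilt}
q_n(x)=\frac{e^{T-\Delta}}{\sqrt n},\qquad
V_n(dy|x)=\sqrt n\,e^{\Delta}\chi(S)\,W_\lambda^n(dy|x).
\end{equation}

Let ${\cal G}$ be the set of $x$ such that $|\mu(x)|\le n^{2/3}$ and the
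sum of $v(x_j)$ over each half of $\{1,\ldots,n\}$ is at least $n\bar v/4$.
Call an event {\em negligible} if its probability is at most
$Ce^{-cn^{1/3}}$. By Hoeffding's inequality, $\{X_1^n\notin{\cal G}\}$ is
negligible. The variables in Theorem~4 have second moments $O(n^2)$, by
boundedness and (\ref{tail}), so negligible events may be discarded. We
write $O_1(1)$ for a variable whose $L^1$ norm is bounded once a negligible
event is discarded.

The first assertion below is a standard type of estimate for distortion
balls; compare \cite{YZ,DK}.

\head{Lemma~3}
For $x\in{\cal G}$ we have $-C\le\Delta(x)\le C+C\mu(x)^2/n$. The event
$\{N_n>m_n\}$ is negligible, and
\begin{equation}\label{O1}
\Delta(X_1^n)=O_1(1),\qquad S(X_1^n,Z_1^n)=O_1(1),\qquad
\log N_n=-T+\tfrac12\log n+O_1(1).
\end{equation}

{\em Proof.} The lower bound on $\Delta$ follows from Lemma~2. For $t$ near
$\lambda$, the densities of $W_t(\cdot|x_j)$ with respect to $Q$ are
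bounded above and below. So the variance of $S$ under $W_t^n(\cdot|x)$ lies
between $cn$ and $Cn$. This variance is the second derivative of
$K(t)=\log E_{Q^n}e^{tS}$, and $K(\lambda)=T$, $K'(\lambda)=\mu$. Hence
there is a $t$ with
\begin{equation}\label{saddle}
K'(t)=0,\qquad |t-\lambda|\le C|\mu|/n .
\end{equation}
By convexity, $K(t)\ge T-C\mu^2/n$. By the Berry--Esseen theorem, for a
large constant $a$ we have $W_t^n(-a\le S\le0\,|\,x)\ge c/\sqrt n$. So
$q_n(x)\ge ce^{K(t)}/\sqrt n$, which gives the upper bound on $\Delta$. It
follows that $\Delta=O_1(1)$.

By (\ref{tilt}) and Lemma~2, $V_n(S<-s\,|\,x)\le Ce^{\Delta+\lambda s}$ for
$s\ge0$. So the conditional mean of $|S|$ is at most $C(1+|\Delta|)$. A
geometric variable $N$ with parameter $q$ satisfies $\Pr\{qN\le u\}\le u$
and $\Pr\{qN\ge u\}\le1/u$, and hence $E|\log(qN)|\le2$. With (\ref{tilt}),
this proves (\ref{O1}). Finally, Hoeffding's inequality for $T$ shows that
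$q_n\ge e^{-n(R+b)/2}$ outside a negligible event. By Markov's inequality,
$\{N_n>m_n\}$ is negligible. \qed

\subsection{Proof of Theorem 4(i)}

For the upper bound, let $s_n=n^{(r-1)/2}$ and
\[
\pi(i|\Cp_n)=\frac c{i\,s_n}
\exp\Big\{-\frac{|\log i-nR-\frac12\log n|}{s_n}\Big\}\prod_jf(Y_j(i)).
\]
The product has mean one. Grouping the indices by $\lfloor\log i\rfloor$
shows that $E\sum_i\pi(i|\Cp_n)\le1$ for small $c$. By (\ref{O1}), and
because $E|T+nR|\le Cs_n$, the exponent at $i=N_n$ is $O_1(1)$. Now
Lemma~1(a) and (\ref{markov}), followed by (\ref{iota}) and (\ref{O1}),
give
\[
L_n\le\log N_n+\log s_n-\sum_j\log f(Z_j)+O_1(1)
=\sum_j\iota(X_j,Z_j)+\frac r2\log n+O_1(1).
\]

The lower bound uses a concentration estimate in $r$ dimensions under the
backward channel, as in the converse of \cite{fan} for the matched case.
Let $\xi=\rho$ if $r=1$, and $\xi=(\rho,\psi)$ if $r=2$. Let $\Gamma(y)$ be
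the covariance of $\xi(X,y)$ when $X$ has law $e^{\iota(x,y)}P(dx)$.

The matrix $E[\Gamma(U_1)]$ is positive definite. Otherwise some nontrivial
combination $a\rho(X_1,U_1)+a'\psi(X_1)$, with $a'=0$ when $r=1$, would be a
function of $U_1$. If $a\ne0$, the density of $W^*$ would factorize, giving
$I=0$. If $a=0$, then $\psi$ would be constant although $r=2$.

Let ${\cal G}'$ be the set of $y$ for which all eigenvalues of
$\sum_j\Gamma(y_j)$ are at least $cn$. For small $c$, Hoeffding's
inequality makes $\Pr\{U_1^n\notin{\cal G}'\}$ exponentially small. On
${\cal G}$ the density in (\ref{tilt}) is at most $e^{Cn^{1/3}}$, so
$\{Z_1^n\notin{\cal G}'\}$ is negligible. Define
\[
h(x,y,i)=c'n^{r/2}\,\IND_{{\cal G}'}(y)
\exp\Big\{\sum_j\iota(x_j,y_j)-|S|-(r-1)\big|T+\log i-\tfrac12\log n\big|\Big\}.
\]
Apply Lemma~2 under the product law $\prod_je^{\iota(x_j,y_j)}P(dx_j)$, and
sum over unit cubes. This gives $\int h\,dP^n\le1$ for small $c'$. By
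Lemma~1(b), (\ref{markov}) and (\ref{O1}), we conclude that
$L_n\ge\sum_j\iota(X_j,Z_j)+\frac r2\log n+O_1(1)$. \qed

\section*{Appendix}
\appendix

\section{Proof of Theorem 4(ii)}

Let $\varphi=\iota-I-\gamma(\rho-D)$ and
$\Phi=n^{-1/2}\sum_j\varphi(x_j,y_j)$. Then $E_*\varphi=0$ and
$E_P\Cov_*(\varphi,\rho\,|\,X)=0$. By part (i) and (\ref{O1}),
\[
(L_n-nI)/\sqrt n-\Phi(X_1^n,Z_1^n)\to0\quad\mbox{in $L^1$.}
\]
It therefore suffices to show that $\Phi(X_1^n,Z_1^n)$ is bounded in $L^2$
and converges in distribution to $N(0,\sigma_*^2)$.

\medskip

{\em Second moment.} Fix $x\in{\cal G}$, and let ${\cal J}$ be one half of
$\{1,\ldots,n\}$. Integrate out the other half in (\ref{tilt}), using
Lemma~2. This shows that $(Z_j)_{j\in{\cal J}}$ has density at most
$Ce^\Delta$ with respect to $\prod_{j\in{\cal J}}W_\lambda(\cdot|x_j)$. By
Hoeffding's inequality,
\[
V_n\Big(\Big|\sum_{j\in{\cal J}}
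\big(\varphi(x_j,y_j)-E_*[\varphi|x_j]\big)\Big|>s\sqrt n\;\Big|\;x\Big)
\le Ce^{\Delta-cs^2}.
\]
So this sum has conditional second moment at most $Cn(1+|\Delta|)$. Add the
two halves and the centered i.i.d.\ sum $\sum_jE_*[\varphi|X_j]$. Since
$\Delta=O_1(1)$, we get $E[\Phi(X_1^n,Z_1^n)^2]=O(1)$.

\medskip

{\em Limit law.} Fix $a\in\RL$, and define a complex measure $\nu_n$ on
$\RL$ by
\[
\nu_n(g)=E_*\big[\big(e^{\im a\Phi}-E_*[e^{\im a\Phi}|x]\big)\,g(S)\,\big|\,x\big].
\]
We claim that, for almost every source realization,
\begin{equation}\label{claim}
\sqrt n\,\nu_n(\chi)\to0 .
\end{equation}
By (\ref{tilt}), the conditional characteristic functions of
$\Phi(X_1^n,Z_1^n)$ and $\Phi(X_1^n,U_1^n)$ at $a$ differ by
$\sqrt n\,e^\Delta\nu_n(\chi)$. Since $\Delta$ is tight, (\ref{claim}) makes
this bounded difference tend to zero in probability. The ordinary central
limit theorem for $\Phi(X_1^n,U_1^n)$ then finishes the proof.

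To prove (\ref{claim}), let
$\eta_x(\theta)=1-|E_*[e^{\im\theta\rho}|x]|^2$ and $\eta=E_P[\eta_X]$. The
zeros of $\eta$ form a closed proper subgroup of $\RL$. Let $\Theta$ be a
compact interval containing no nonzero point of this subgroup. The
functions $\eta_x(\theta)/\theta^2$, extended by $v(x)$ at zero, are
uniformly bounded and equicontinuous. So, by the strong law of large
numbers, almost surely $\sum_j\eta_{x_j}(\theta)\ge cn\theta^2$ on $\Theta$
for all large $n$. Using (\ref{cos}) and the inequality
$1-\cos(u+u')\ge\frac12(1-\cos u)-\frac12u'^2$, we get
\begin{equation}\label{gauss}
\big|E_*[e^{\im\theta S}|x]\big|+\big|E_*[e^{\im a\Phi+\im\theta S}|x]\big|
\le C_\Theta\,e^{-c_\Theta n\theta^2},\qquad\theta\in\Theta .
\end{equation}
Given the source, the centered pair $(\Phi,S/\sqrt n)$ is asymptotically
Gaussian. By the choice of $\gamma$, its limiting covariance is diagonal.
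So the Fourier transform of $\nu_n$ satisfies $\hat\nu_n(u/\sqrt n)\to0$
for each $u$. By (\ref{gauss}) and dominated convergence,
\begin{equation}\label{fourier}
\sqrt n\int_\Theta|\hat\nu_n(\theta)|\,d\theta\to0 .
\end{equation}

Suppose first that the subgroup is $(2\pi/d)\ZZ$. Given the source, $S$
then lies in a coset of $d\ZZ$. Fourier inversion on
$\Theta=[-\pi/d,\pi/d]$ shows that the atoms of $\nu_n$ are uniformly
$o(n^{-1/2})$. The sum of $\chi$ over any such coset is bounded, so
(\ref{claim}) holds.

Suppose next that the subgroup is $\{0\}$, and fix $\epsilon\in(0,1)$. Let
$\xi$ have a rescaled Fej\'er density, so that its characteristic function
has compact support and $\Pr\{|\xi|>\epsilon\}<\epsilon$. Put
$\chi_\epsilon(s)=E\chi(s-\xi)$. Its Fourier transform is bounded and has
compact support, so $\sqrt n\,\nu_n(\chi_\epsilon)\to0$ by (\ref{fourier}).

It remains to bound $\nu_n(\chi-\chi_\epsilon)$. Esseen's inequality and
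(\ref{gauss}) give
\[
\limsup_n\sqrt n\,W_\lambda^n(|S|\le\epsilon\,|\,x)\le C\epsilon .
\]
Here $C$ does not depend on $\epsilon$, because the range $|\theta|>1$
contributes an exponentially small amount. For $|u|\le\epsilon$ we have
$|\chi(s)-\chi(s-u)|\le\IND\{|s|\le\epsilon\}+C\epsilon\chi(s)$. For all
$u$, Lemma~2 gives $E_*[\chi(S-u)|x]\le C/\sqrt n$. Hence
$\limsup_n\sqrt n\,|\nu_n(\chi-\chi_\epsilon)|\le C\epsilon$, and
(\ref{claim}) follows. \qed

\section{Proof of Theorem 4(iii)}

By part (i) and exchangeability, it suffices to prove that
$E[\iota(X_1,Z_1)]=I+O(1/n)$.

For a positive integer $u$, let
$\kappa_u(x)=Q^2\{(y,y'):\rho(x,y)-\rho(x,y')=u\}$. Let ${\cal D}$ be the
finite, nonempty set of $u$ with $E_P[\kappa_u]>0$, and let
$d=\gcd{\cal D}$. For $P$-almost every $x$, the function $\rho(x,\cdot)$ is
$Q$-almost surely constant modulo $d$.

Put $S'=\sum_{j\ge2}\rho(x_j,y_j)-nD$ and $\mu'=E_*[S'|x_2^n]$. Outside a
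negligible set of $x_2^n$, we have $|\mu'|\le n^{2/3}$ and
$\sum_{j\ge2}\kappa_u(x_j)\ge cn$ for all $u\in{\cal D}$. As in
(\ref{saddle}), there is then a $t=t(x_2^n)$ with
$|t-\lambda|\le C|\mu'|/n$ such that $S'$ has mean zero under
$W_t^{n-1}(\cdot|x_2^n)$. On the negligible set we put $t=\lambda$.

Fix $x_2^n$ outside that set. Let $p(s)$ and $\beta(\theta)$ be the mass
function and the characteristic function of $S'$ under the tilted law. For
$|\theta|\le\pi/d$, (\ref{cos}) gives
\[
|\beta(\theta)|\le\exp\Big\{-cn\sum_{u\in{\cal D}}(1-\cos u\theta)\Big\}
\le e^{-c'n\theta^2}.
\]
Also $|{\rm Im}\,\beta(\theta)|\le Cn|\theta|^3|\beta(\theta)|$. Near zero
this follows by expanding $\log\beta$, since the mean vanishes, and
elsewhere it is trivial. For $s$ in the coset of $d\ZZ$ that carries $S'$,
\[
p(s+d)-p(s)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}
\beta(\theta)\big[-\im d\theta+O((1+|s|)\theta^2)\big]\,d\theta
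=O\big((1+|s|)n^{-3/2}\big),
\]
because the real part of $\beta$ is even.

Let $F(u)=\sum_{s:\,s+u\le0}e^{-t(s+u)}p(s)$. If $u$ and $u'$ lie in the
range of $\rho$ and are congruent modulo $d$, the last estimate gives
$F(u)-F(u')=O(n^{-3/2})$. The Berry--Esseen theorem gives
$F(u)\ge c/\sqrt n$. So $F(u)/F(u')=1+O(1/n)$. Now the law of $Z_1$ given
$x_1^n$ is proportional to
\[
Q^{n-1}\{S'+\rho(x_1,y)\le0\}\,Q(dy)\;\propto\;
F(\rho(x_1,y))\,e^{t\rho(x_1,y)}Q(dy).
\]
It is therefore within $O(1/n)$ of $W_t(\cdot|x_1)$ in total variation.
Since $X_1$ is independent of $t$,
\[
E[\iota(X_1,Z_1)]=E[g(t)]+O(1/n),\qquad\mbox{where}\quad
g(t)=\int\iota(x,y)\,W_t(dy|x)P(dx).
\]
The function $g$ is smooth, $g(\lambda)=I$, and $E(t-\lambda)^2=O(1/n)$. So
it remains to show that $E[t-\lambda]=O(1/n)$. Outside the negligible set,
expanding the equation for $t$ gives
\[
0=\mu'+n\bar v\,(t-\lambda)
+(t-\lambda)\Big(\sum_{j\ge2}v(X_j)-n\bar v\Big)+O\big(n(t-\lambda)^2\big).
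\]
Here $E[\mu']=-D$. The third term has mean $O(1)$ by the Cauchy--Schwarz
inequality, and the fourth also has mean $O(1)$. Hence
$n\bar v\,E[t-\lambda]=O(1)$. \qed

\section{Proof of Theorem 5}

Put $p=1/(1+e)$ and $p_\alpha=1/(1+e^\alpha)$. In this example
$\lambda=-1$, $R\le\log4<b$, $r=1$, and
$\iota(x,(y,y'))=I+p-\IND\{x\ne y\}$, with $I>0$. Let $K_n$ be the number
of letters of $Z_1^n$ whose second coordinate is 1. Then
$\sum_j\iota(X_j,Z_j)=nI+\alpha(K_n-np_\alpha)-S$. By Theorem~4(i) and
(\ref{O1}), for each fixed $\alpha$,
\begin{equation}\label{bias}
H(N_n'|\Cp_n)-nI=\alpha\sqrt n\,\beta_n(\alpha)+O(\log n),\qquad
\beta_n(\alpha)=\frac{E[K_n]-np_\alpha}{\sqrt n}.
\end{equation}
Write ${\rm Bin}_{n,p}$ for the binomial mass function and $\{u\}$ for the
fractional part of $u$. By (\ref{tilt}), $\Pr\{K_n=k\}$ is proportional to
\[
\omega(k)={\rm Bin}_{n,p_\alpha}(k)\;e^{-\{nD-\alpha k\}}
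\sum_{l\ge0}e^{-l}\,{\rm Bin}_{n,p}(\lfloor nD-\alpha k\rfloor-l).
\]

Fix a rational $a/m\in(0,1)$ in lowest terms, and a constant $C_0$. The
following estimates are uniform over
\begin{equation}\label{window}
\alpha=\frac am+\frac s{\sqrt n},\qquad 1\le s\le1+\frac{C_0}{\sqrt n}.
\end{equation}
With $z=(k-np_\alpha)/\sqrt n$ and $\theta=np+np_\alpha a/m$, we have
\[
nD-\alpha k=np-\alpha\sqrt n\,z=\theta-\frac{ak}m-sz .
\]
By the de Moivre--Laplace theorem, uniformly for bounded $z$,
\[
n\,\omega(k)=\phi(z)\,e^{-\{\theta-ak/m-sz\}}+o(1),\qquad
\phi(z)=c_1e^{-z^2/(2c_2)},
\]
where $c_1,c_2>0$ depend only on $a/m$. Also
$\omega(k)\le Cn^{-1/2}{\rm Bin}_{n,p_\alpha}(k)$, so for $M\ge1$ the terms
with $|z|>M$ contribute at most $C/M$ to $\sqrt n\sum_k(1+|z|)\omega(k)$.

Now sum over each residue class of $k$ modulo $m$. On $|z|\le M$ these are
Riemann sums of functions of uniformly bounded variation. We obtain
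$\beta_n(\alpha)=\beta(\theta)+o(1)$, where
\[
\beta(\theta)=\frac{\int z\phi(z)g(\theta-z)\,dz}{\int\phi(z)g(\theta-z)\,dz}
=-c_2\,\frac{d}{d\theta}\log(\phi*g)(\theta),\qquad
g(u)=\frac1m\sum_{l=0}^{m-1}e^{-\{u+l/m\}}.
\]
The periodic function $g$ has jumps, and the Fourier transform of $\phi$
has no zeros. So $\phi*g$ is smooth, positive, periodic and not constant.
Hence the continuous function $\beta$ takes both signs.

The derivative of $\theta$ with respect to $\alpha$ is of exact order $n$.
So for large $C_0$, $\theta$ sweeps out a full period as $\alpha$ ranges
over (\ref{window}). Thus there is a $\delta>0$, depending on $a/m$, such
that for all large $n$ the range (\ref{window}) contains an open interval
on which $\beta_n>\delta$, and another on which $\beta_n<-\delta$.

We may assume that $\epsilon_n\ge n^{-1/4}$. For each $l$ and each choice
of sign, consider the interior of
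\[
\bigcup_{n\ge l}\{\alpha\in(0,1):\pm\beta_n(\alpha)>\sqrt{\epsilon_n}\}.
\]
We have shown that it accumulates at every rational point of $(0,1)$, so it
is dense. By Baire's theorem, some $\alpha$ belongs to all of these open
sets. For this $\alpha$, (\ref{bias}) gives the result. \qed

\end{document}
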